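\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,mathtools,amsthm,dsfont,hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathds{1}}
\newcommand{\mon}{\mathsf{m}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[1]{|#1\rangle\langle#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\MIP}{\mathrm{MIP}}
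\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\RE}{\mathrm{RE}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}
\title{Polylogarithmically many noisy entangled states\\ suffice for nonlocal games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies nonlocal games in which the players share arbitrarily many copies of a fixed state $\psi$. Qin and Yao proved that if $\psi$ is a noisy maximally entangled state, then the players can come within $\epsilon$ of the optimal winning probability with a number of copies doubly exponential in the number $t$ of answers. The best later bound, due to Dong, Jiang, Qin, Yao and Zhou, is $t^2\poly(\log t,1/\epsilon)$ and applies to two-qubit states with maximally mixed marginals. We prove that $\poly(\log t,1/\epsilon)$ copies suffice, for any number of questions. In general $\Omega(\log t)$ copies are necessary.

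The bound holds for all full-rank states with any fixed number of players. It also holds for every bipartite state, with any dimension and any marginals, unless the players have perfectly correlated projective measurements that disturb the state. In that remaining case the value is undecidable to approximate. This classifies all bipartite states: two-prover proof systems with copies of $\psi$ capture either $\NEXP$ or $\RE$. The main tools are an implementation of measurements that disturbs few purified copies, and a dimension reduction that requires no symmetry of the state.
\end{abstract}

\section{Introduction}

Multiprover interactive proof systems show how sharply entanglement can change the power of a computational model. With classical provers they capture $\NEXP$~\cite{BFL,FL}. With entangled provers, a model introduced by Cleve, H{\o}yer, Toner and Watrous~\cite{CHTW}, they capture all recursively enumerable languages. This is the theorem $\MIP^*=\RE$ of Ji, Natarajan, Vidick, Wright and Yuen~\cite{JNVWY}. Its honest provers use an unbounded supply of perfect entanglement.

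This paper is about \emph{nonlocal games} with an imperfect supply. A referee draws questions $(x_1,\ldots,x_k)$ from a distribution $\mu$ and sends $x_j$ to player $j$. Without communicating, the players return answers $a_1,\ldots,a_k\in[t]$, and a predicate of the questions and answers decides whether they win. For a game $G$ and a $k$-partite state $\psi$, let $\omega_n(G,\psi)$ be the largest winning probability of players who share $\psi^{\otimes n}$, and let
\[\omega^*(G,\psi)=\sup_n\omega_n(G,\psi).\]
The basic question is how large $D$ must be to ensure $\omega_D(G,\psi)\geq\omega^*(G,\psi)-\epsilon$.

Qin and Yao~\cite{QY21} gave a computable bound when $\psi$ is a \emph{noisy maximally entangled state} (MES), that is, a bipartite state with maximally mixed marginals and maximal correlation below $1$. Their proof builds on the theory of non-interactive simulation~\cite{GKS,GKR}, and they later extended it to quantum questions and answers~\cite{QY23}. Dong, Fu, Natarajan, Qin, Xu and Yao~\cite{DFN} improved the bound and showed that the corresponding proof systems with answers of constant length capture exactly $\NEXP$.

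The strongest result we know of is due to Dong, Jiang, Qin, Yao and Zhou~\cite{DJQYZ}. For two-qubit noisy MESs, their Theorem~3.1 gives a bound that is nearly quadratic in $t$ and independent of the number of questions. They also proved that every two-qubit state with maximally mixed marginals yields either $\NEXP$ or $\RE$ when answers have polynomial length. In related work, Kundu and Lalonde~\cite{KL} studied games and communication under several noise models, and Wang~\cite{Wang} proved a $\poly(t/\epsilon)$ sample bound for classical non-interactive simulation. None of these copy bounds covers entangled states with general marginals, or three players. Both extensions are among the open problems of~\cite{QY21}.

\subsection*{Main results}

A \emph{common bit} of a bipartite state $\psi$ is a pair of local projections $(E,F)$ with $(E\otimes\id)\psi=(\id\otimes F)\psi$. In other words, the measurements $\{E,\id-E\}$ and $\{F,\id-F\}$ always agree. The common bit is \emph{coherent} if $E\otimes\id$ does not commute with $\psi$. Perfect and partially dephased EPR pairs have a coherent common bit. Noisy MESs and full-rank states do not, and neither does an EPR pair with amplitude damping on one half.

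\begin{theorem}[Main result, informal]\label{thm:informal}
Let $\psi$ be a bipartite state without a coherent common bit, or a full-rank state of any number of parties. In every game with at most $t$ answers per player,
\[D=O_\psi\Big(\big(\epsilon^{-1}\log(t/\epsilon)\big)^{36}\Big)\]
copies of $\psi$ suffice to win with probability at least $\omega^*(G,\psi)-\epsilon$.
\end{theorem}

The table compares the bounds for fixed $\psi$ and $\epsilon$, where $s$ is the number of questions.
\begin{center}
\begin{tabular}{llll}
\hline
 & Players & States & Copies\\
\hline
\cite{QY21} & 2 & noisy MESs & $\exp(\poly(s,\exp(\poly(t))))$\\
\cite{DFN} & 2 & noisy MESs & $\poly(s)\exp(\poly(t))$\\
\cite{DJQYZ} & 2 & two-qubit noisy MESs & $t^2\poly(\log t)$\\
This paper & 2 & no coherent common bit & $\poly(\log t)$\\
This paper & any & full rank & $\poly(\log t)$\\
\hline
\end{tabular}
\end{center}

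We have not optimized the exponent. Up to its value, the dependence on $t$ is optimal (Proposition~\ref{prop:lower}). The class of bipartite states is optimal too, as the next theorem shows. Let $\MIP^\psi$ be the class of languages with two-prover one-round proof systems that have a constant gap and messages of polynomial length, and whose provers share copies of $\psi$.

\begin{theorem}[Dichotomy, informal]
Let $\psi$ be any finite-dimensional bipartite state with efficiently computable entries. Then $\MIP^\psi=\RE$ if $\psi$ has a coherent common bit, and $\MIP^\psi=\NEXP$ otherwise.
\end{theorem}

The main new part of the dichotomy is the containment in $\NEXP$. The two hardness directions adapt arguments from~\cite{DFN,DJQYZ}.

\subsection{Technical Contributions}

Fix a purification $\Psi$ of $\psi$. We follow the global pure state while the players act on $\Psi^{\otimes n}$. Its \emph{influence} is the expected number of copies that are no longer in the state $\Psi$. Errors are measured in the Euclidean norm of this vector. This treats all $t$ outcomes at once and does not need maximally mixed marginals.

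\subsubsection*{Measurements with low influence}
After noise of rate at most $\gamma$, every $t$-outcome measurement can be implemented by an isometry that creates influence at most $(\ln t)/\gamma$. The isometry prepares canonical purifications, as in Winter's measurement compression~\cite{Winter}, and the bound comes from mutual information. Square roots of measurement operators and an entropy bound of $\log t$ are also central in~\cite{DJQYZ}. There the low-degree approximation is taken in the Schatten $4$-norm. Ours only has to be accurate on low-degree vectors, which makes it elementary and valid for all marginals.

\subsubsection*{Dimension reduction without symmetry}
We hash the $n$ copies into $D$ buckets. The closest earlier construction is the \emph{Pauli folding} of~\cite{DJQYZ}, which hashes qubits and controls collisions with the Markov brothers' inequality. Polynomial methods for random hashing also appear in Zhandry's work~\cite{Zhandry}. Pauli folding cancels cross terms with random signs, as CountSketch does~\cite{CCF}. The signs come from the Pauli symmetries of the shared state, and a general state has no such symmetry.

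We instead subtract the mean over all buckets. The expected inner products after hashing are then obtained from one polynomial $\Phi$, by substituting formal empirical moments for the true moments of $\Psi$. We show that $\Phi$ is bounded on a complex polydisc around the true moments. Cauchy's estimate then gives an error that is polynomial in the degree and independent of $n$ and $t$.

\subsection{Proof Overview}

The proof first reduces to states whose answer probabilities stay bounded under slightly complex noise parameters. We call them \emph{$r$-noisy}. A strategy on such a state is transformed in five steps.

\begin{itemize}
\item \textbf{Smoothing.} \emph{Objective: make room for noise.} Extra noise of rate about $\epsilon/\log^2(t/\epsilon)$ barely changes the answer distribution. No other step needs the state to be noisy.
\item \textbf{Low-influence implementation.} \emph{Objective: bounded influence.} Player $j$ applies a Hermitian unitary $U_j$ and reads the answer from a private workspace. It exchanges two global states $v_{j-1}$ and $v_j$, both of small influence.
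\item \textbf{Low-degree approximation.} \emph{Objective: bounded degree.} We replace $v_j$ and $U_j$ by a vector and a Hermitian operator of degree $\poly(\log t,1/\epsilon)$. The exchange relations still hold approximately.
\item \textbf{Dimension reduction.} \emph{Objective: a bounded number of copies.} Hashing carries these relations to $D$ copies.
\item \textbf{Rounding.} \emph{Objective: a valid strategy.} If a Hermitian operator nearly exchanges two vectors, so does its sign, which is unitary.
\end{itemize}

Each new measurement depends only on the old measurement and the hash function. Hence no union bound over questions is needed.

\section*{Organization}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:noisy} identifies the noisy states. Section~\ref{sec:main} states the main theorems and derives the copy bound from the later lemmas. Section~\ref{sec:open} lists open problems. Sections~\ref{sec:smooth} to~\ref{sec:round} treat the five steps, and Section~\ref{sec:dichotomy} proves the dichotomy.

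\section{Preliminaries}\label{sec:pre}

All spaces are finite-dimensional, and $\cM(A)$ is the algebra of operators on $A$. We write $\norm{\cdot}$ for the Euclidean norm of a vector and the operator norm of an operator. The Hilbert--Schmidt norm is $\norm{\cdot}_2$. A \emph{contraction} is an operator of norm at most $1$. Constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise.

\subsection{States and strategies}

Let $\psi$ be a state on $A_1\otimes\cdots\otimes A_k$, where $k\geq2$ and $\dim A_j\leq m$. By restricting to supports, we assume that every marginal $\psi_j$ is invertible. Let $\lambda$ be the smallest eigenvalue of any marginal, and set
\[\kappa=4m^{4k+4}/\lambda.\]
Fix a purification $\Psi\in\cH=A_1\otimes\cdots\otimes A_k\otimes A_0$, where $\dim A_0=\prod_{j=1}^k\dim A_j$. Thus $\dim\cH\leq m^{2k}$.

An \emph{$n$-copy strategy} assigns to each player $j$ and each question a POVM $(P_a)_{a\in[t]}$ on $A_j^{\otimes n}$. A \emph{strategy with shared randomness} is a mixture of such strategies. By averaging, shared randomness does not increase $\omega_n(G,\psi)$.

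\subsection{Expansions of vectors and operators}

Choose an orthonormal basis $e_0=\Psi,e_1,e_2,\ldots$ of $\cH$. For each player $j$, choose a Hilbert--Schmidt orthonormal basis $H_1,H_2,\ldots$ of the traceless Hermitian operators on $A_j$. Set
\[B_0=\id,\qquad B_\beta=\tfrac12\big(H_\beta-\Tr(\psi_jH_\beta)\id\big)\quad(\beta\neq0).\]
The player will be clear from the context. These operators are Hermitian contractions, and $\bra\Psi B_\beta\ket\Psi=0$ for $\beta\neq0$. Each $X\in\cM(A_j)$ equals $\sum_\beta X_\beta B_\beta$, where $X_0=\Tr(\psi_jX)$ and $X_\beta=2\Tr(H_\beta X)$ for $\beta\neq0$.

Let $\cW$ be a Hilbert space, called the \emph{workspace}. An \emph{operator of player $j$} is an element $Z\in\cM(\cW)\otimes\cM(A_j)^{\otimes n}$. It acts on vectors $v\in\cW\otimes\cH^{\otimes n}$. With $B_\sigma=\bigotimes_iB_{\sigma_i}$ and $e_\sigma=\bigotimes_ie_{\sigma_i}$, there are unique expansions
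\[Z=\sum_\sigma\widehat Z(\sigma)\otimes B_\sigma,\qquad v=\sum_\sigma\widehat v(\sigma)\otimes e_\sigma .\]
The operator $Z$ is Hermitian exactly when all its coefficients are.

Let $\supp\sigma=\{i:\sigma_i\neq0\}$ and $|\sigma|=|\supp\sigma|$. The \emph{degree} is the largest $|\sigma|$ with a nonzero coefficient. Superscripts such as $Z^{=l}$ and $v^{\leq d}$ restrict the sum according to $|\sigma|$. We write $\Pi_sv=v^{=s}$ and $\Pi_{\leq d}v=v^{\leq d}$; these maps are orthogonal projections. Let $\Lambda_i$ be the projection $\ketbra\Psi$ on copy $i$. The \emph{influence} of $v$ is
\[\Inf(v)=\sum_{i=1}^n\norm{(\id-\Lambda_i)v}^2=\sum_ss\norm{v^{=s}}^2.\]
For $p\in\mathbb C$, the \emph{noise operator} is $\Delta_pZ=\sum_lp^lZ^{=l}$. For $S\subseteq[n]$, let $Z_S$ be the sum of the terms of $Z$ with $\supp\sigma\subseteq S$.

\begin{fact}\label{fac:basic}
For every vector $v$ and every operator $Z$ of player $j$, the following hold.
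\begin{enumerate}
\item The map $Z\mapsto Z_S$ is unital and completely positive, and $Z_S\Lambda=\Lambda Z\Lambda$ for $\Lambda=\prod_{i\notin S}\Lambda_i$.
\item Let $p\in[0,1]$, and let $S$ contain each $i$ independently with probability $p$. Then $\Delta_pZ=\E_SZ_S$. In particular, $\Delta_p$ preserves POVMs and contractions.
\item $\Pi_sZ^{=l}\Pi_{\leq d}=0$ unless $|s-l|\leq d$.
\item $\norm{v-v^{\leq d}}^2\leq\Inf(v)/d$.
\end{enumerate}
\end{fact}
\begin{proof}
The operator $Z_S$ is the partial expectation of $Z$ in the state $\psi_j$ on the copies outside $S$. This gives item~1, and item~2 holds term by term. For item~3, the vector $B_\sigma e_{\sigma'}$ is orthogonal to $\Psi$ on every copy in $\supp\sigma\setminus\supp\sigma'$, and equals $\Psi$ on every copy outside $\supp\sigma\cup\supp\sigma'$. Item~4 follows from the second formula for $\Inf(v)$.
\end{proof}

\subsection{Miscellaneous}

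We use the classical polynomial inequalities of Markov and Bernstein; see, for example,~\cite{BE}. The versions for normed spaces follow by applying linear functionals.

\begin{fact}\label{fac:poly}
Let $f$ be a polynomial of degree at most $q$ with coefficients in a complex normed space. Suppose $\norm f\leq M$ on a real interval $[a,b]$.
\begin{enumerate}
\item $\norm{f'}\leq2q^2M/(b-a)$ on $[a,b]$.
\item For $z\in\mathbb C$ and $w=(2z-a-b)/(b-a)$,
\[\norm{f(z)}\leq M\max_\pm\big|w\pm\sqrt{w^2-1}\big|^q\leq M(2|w|+1)^q.\]
For $z=b+\theta(b-a)$ with $\theta\geq0$, the first bound is at most $Me^{2q\sqrt\theta}$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fac:hellinger}
For states $\chi$ and $\chi'$, the relative entropy in nats satisfies $\mathrm D(\chi\|\chi')\geq\norm{\sqrt\chi-\sqrt{\chi'}}_2^2$.
\end{fact}
\begin{proof}
Let $s_x$ and $s'_y$ be the eigenvalues, and let $c_{xy}$ be the squared overlaps of the eigenvectors. Then
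\[\mathrm D(\chi\|\chi')=\sum_{x,y}c_{xy}s_x\ln\frac{s_x}{s'_y}\geq2\sum_{x,y}c_{xy}\Big(s_x-\sqrt{s_xs'_y}\Big)=2-2\Tr\sqrt\chi\sqrt{\chi'}.\qedhere\]
\end{proof}

\section{Noisy states and maximal correlation}\label{sec:noisy}

The copy bound rests on the following property.

\begin{definition}\label{def:noisy}
Let $0<r\leq1$. The state $\psi$ is \emph{$r$-noisy} if
\[\big|\Tr\big(\psi^{\otimes n}(\Delta_{p_1}P_1\otimes\cdots\otimes\Delta_{p_k}P_k)\big)\big|\leq1\]
for all $n$, all operators $0\leq P_j\leq\id$ on $A_j^{\otimes n}$, and all $p_j\in\mathbb C$ with $|p_j-1|\leq r$.
\end{definition}

\subsection{Bipartite states}

Let $k=2$. Equip $\cM(A_j)$ with the inner product $\langle X,Y\rangle=\Tr(\psi_j^{1/2}X^\dagger\psi_j^{1/2}Y)$. Define the Markov super-operator $\cT:\cM(A_2)\to\cM(A_1)$ by
\[\cT(Y)=\psi_1^{-1/2}\Tr_{A_2}\big((\id\otimes Y)\psi\big)\psi_1^{-1/2},\qquad\text{so that}\qquad\langle X,\cT Y\rangle=\Tr\big(\psi(X^\dagger\otimes Y)\big).\]
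Its adjoint $\cT^*$ is given by the same formula with the players exchanged. Both maps are unital, and each is a completely positive map composed with a transposition. Hence $\Theta=\cT\cT^*$ is unital and completely positive, and its eigenvalues lie in $[0,1]$.

The map $\cT$ sends $\id^\perp$ into $\id^\perp$. The norm of this restriction is the \emph{maximal correlation} $\rho(\psi)\in[0,1]$. It is the geometric-mean coefficient in the family studied by George and Tomamichel~\cite{GT}. For maximally mixed marginals it equals Beigi's coefficient~\cite{Beigi}, which is the one used in~\cite{QY21}. Both $\cT$ and the inner products factor over tensor products, so
\begin{equation}\label{eqn:tensor}
\rho(\psi\otimes\psi')=\max\{\rho(\psi),\rho(\psi')\}.
\end{equation}

\begin{lemma}\label{lem:bipartite}
If $\rho=\rho(\psi)<1$, then $\psi$ is $r$-noisy with $r=(1-\rho)/2$.
\end{lemma}
\begin{proof}
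The trace in Definition~\ref{def:noisy} equals $\langle P_1,(\cT\Delta_{p_1p_2})^{\otimes n}P_2\rangle$. The map $\cT\Delta_{p_1p_2}$ has norm $\max\{1,|p_1p_2|\rho\}$. This equals $1$, because $(1+r)^2\rho\leq e^{1-\rho}\rho\leq1$. Finally, $\langle P,P\rangle\leq\langle\id,P\rangle\leq1$ whenever $0\leq P\leq\id$.
\end{proof}

The link between maximal correlation $1$ and perfectly correlated measurements is studied in~\cite{Beigi,GT}. We include a proof of the form we need.

\begin{lemma}\label{lem:commonbit}
$\rho(\psi)=1$ if and only if $\psi$ has a common bit $(E,F)$ with $E\notin\{0,\id\}$.
\end{lemma}
\begin{proof}
Note that $\rho(\psi)=1$ exactly when $\Theta$ has a non-scalar fixed point. If $(E,F)$ is a common bit, then $E\psi_1=\Tr_{A_2}((\id\otimes F)\psi)$ is Hermitian. So $E$ commutes with $\psi_1$ and $\cT F=E$. Likewise $\cT^*E=F$, and hence $\Theta E=E$.

Conversely, suppose the fixed space $\cN$ of $\Theta$ contains a non-scalar. Write $\Theta(X)=\sum_lK_l^\dagger XK_l$. As $\Theta$ is self-adjoint and unital, $\Tr(\psi_1\Theta(Y))=\Tr(\psi_1Y)$ for all $Y$. For $X\in\cN$ we have $X^\dagger\in\cN$ and
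\[\sum_l[X,K_l]^\dagger[X,K_l]=\Theta(X^\dagger X)-X^\dagger X.\]
The right side has expectation zero in the invertible state $\psi_1$, so all these commutators vanish. Therefore $\cN$ is the commutant of $\{K_l,K_l^\dagger\}_l$. It is a $*$-algebra, and $\Theta(YX)=\Theta(Y)X$ for $X\in\cN$.

Put $X'=\psi_1^{-1/2}X\psi_1^{1/2}$. For $X\in\cN$ and any $Y$,
\[\langle Y,\Theta X'\rangle=\langle\Theta Y,X'\rangle=\Tr\big(\psi_1\Theta(Y^\dagger)X\big)=\Tr(\psi_1Y^\dagger X)=\langle Y,X'\rangle.\]
Thus $\cN$ is invariant under $X\mapsto X'$. This map is diagonalizable with positive eigenvalues, so some non-scalar $X\in\cN$ satisfies $X'=\nu X$ with $\nu>0$. If $\nu=1$, then $X$ and $X^\dagger$ commute with $\psi_1$. If $\nu\neq1$, taking determinants shows that $X$ is singular. Then $X^\dagger X$ is non-scalar, and it commutes with $\psi_1$ because $(X^\dagger)'=\nu^{-1}X^\dagger$. In both cases $\cN$ contains a non-scalar Hermitian operator commuting with $\psi_1$. Let $E\in\cN\setminus\{0,\id\}$ be one of its spectral projections.

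Set $F=\cT^*E$. Then $0\leq F\leq\id$ and $\cT F=E$. The positive operators $(\id-E)\otimes F$ and $E\otimes(\id-F)$ both have expectation $\langle E,\id-E\rangle=0$, so they annihilate $\psi$. Hence
\[(E\otimes\id)\psi=(E\otimes F)\psi=(\id\otimes F)\psi.\]
It follows that $(\id\otimes F^2)\psi=(\id\otimes F)\psi$. Since $\psi_2$ is invertible, $F$ is a projection.
\end{proof}

\begin{lemma}\label{lem:blocks}
Suppose $\psi$ has no coherent common bit. Then there are orthogonal decompositions $A_j=\bigoplus_cA_{j,c}$ for $j=1,2$ such that $\psi=\bigoplus_c\pi_c\psi^{(c)}$, where $\pi_c>0$ and $\psi^{(c)}$ is a state on $A_{1,c}\otimes A_{2,c}$ with $\rho(\psi^{(c)})<1$.
\end{lemma}
\begin{proof}
We use induction on $\dim A_1$. If $\rho(\psi)<1$, one block suffices. Otherwise take $(E,F)$ from Lemma~\ref{lem:commonbit}. As $E\otimes\id$ commutes with $\psi$, the state is a direct sum of two nonzero blocks, on the ranges of $E\otimes F$ and $(\id-E)\otimes(\id-F)$. A coherent common bit of a block, extended by zero, would be one of $\psi$. So the induction hypothesis applies to both blocks.
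\end{proof}

\subsection{Multipartite states of full rank}

The next lemma is used here and again in the dimension reduction. It writes a small perturbation of a product form as an alternating product with contractions. This is the normal form of completely contractive multilinear maps~\cite{CS}.

Fix players $j_1,\ldots,j_\ell$, not necessarily distinct. A \emph{pattern} is a tuple $\alpha=(\alpha_0,\ldots,\alpha_{\ell+1})$. Its two outer entries index the basis of $\cH$, and for $1\leq s\leq\ell$ the entry $\alpha_s$ indexes the basis of $\cM(A_{j_s})$. For $u,v\in\cH$ and $X_s\in\cM(A_{j_s})$, define the product of coordinates
\[\mon_\alpha=\overline{u_{\alpha_0}}\,(X_1)_{\alpha_1}\cdots(X_\ell)_{\alpha_\ell}\,v_{\alpha_{\ell+1}}.\]
We write $\mon_0$ for the all-zero pattern. We also add a flag qubit and identify $\cH$ with $\cH\otimes\ket0\subseteq\cH\otimes\mathbb C^2$. The operators $X_s$ act trivially on the flag.

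\begin{lemma}\label{lem:chain}
Let $|\alpha|\geq2$, and let $z\in\mathbb C$ satisfy $|z|\leq(\sqrt\lambda/2)^\ell$. There are contractions $M_0,\ldots,M_\ell$ on $\cH\otimes\mathbb C^2$ with $M_s\Psi=M_s^\dagger\Psi=\Psi$ such that, for all $u,v,X_1,\ldots,X_\ell$,
\begin{equation}\label{eqn:chain}
\bra uM_0X_1M_1\cdots X_\ell M_\ell\ket v=\mon_0+z\,\mon_\alpha.
\end{equation}
\end{lemma}
\begin{proof}
For player $j$, put $\xi_0=\Psi$ and $\xi_\beta=2H_\beta\psi_j^{-1}\Psi$ for $\beta\neq0$. By cyclicity of the trace,
\[\bra{\xi_\beta}X\ket\Psi=\bra\Psi X\ket{\xi_\beta}=X_\beta\qquad\text{for all }X\in\cM(A_j).\]
For $\beta\neq0$ we also have $\xi_\beta\perp\Psi$ and $\norm{\xi_\beta}^2=4\Tr(H_\beta^2\psi_j^{-1})\leq4/\lambda$.

Let $f<g$ be the first and last positions where $\alpha$ is nonzero. Define the following vectors, all orthogonal to $\Psi$.
\begin{itemize}
\item $a_f=e_{\alpha_0}$ if $f=0$, and $a_f=\xi_{\alpha_f}$ otherwise.
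\item $b_g=e_{\alpha_{\ell+1}}$ if $g=\ell+1$, and $b_g=\xi_{\alpha_g}$ otherwise.
\item $a_s=\Psi\otimes\ket1$ and $b_s=\xi_{\alpha_s}\otimes\ket1$ for $f<s<g$.
\end{itemize}
The product of their norms is at most $(2/\sqrt\lambda)^\ell$. So we can write $z=\prod_{f\leq s<g}c_s$ with $|c_s|\,\norm{a_s}\,\norm{b_{s+1}}\leq1$. Set $M_s=\ketbra\Psi+c_s\ket{a_s}\bra{b_{s+1}}$ for $f\leq s<g$, and $M_s=\ketbra\Psi$ for all other $s$. These are contractions, and they and their adjoints fix $\Psi$.

Expand the left side of~\eqref{eqn:chain}. Consider a term that takes the first summand of one of $M_{s-1},M_s$ and the second summand of the other, where $f<s<g$. It vanishes, because $X_s$ does not change the flag. Two terms remain. The first summands give $\mon_0$, and the second summands give $z\,\mon_\alpha$.
\end{proof}

\begin{lemma}\label{lem:fullrank}
If $\psi\geq c\,\psi_1\otimes\cdots\otimes\psi_k$ with $0<c<1$, then $\psi$ is $r$-noisy with $r=c(\sqrt\lambda/2)^k/(2km^{2k})$. In particular, every full-rank state is $r$-noisy for some $r>0$.
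\end{lemma}
\begin{proof}
Take $\ell=k$, $j_s=s$ and $u=v=\Psi$. Let $\alpha$ range over the $N\leq m^{2k}$ patterns with $\alpha_0=\alpha_{k+1}=0$, and put
\[z_\alpha=\Big(\prod_{j:\alpha_j\neq0}p_j-1\Big)\Tr\big(\psi(B_{\alpha_1}\otimes\cdots\otimes B_{\alpha_k})\big).\]
Then $z_\alpha=0$ for $|\alpha|\leq1$, and $|z_\alpha|\leq(1+r)^k-1\leq2kr$ for all $\alpha$. Write $\psi=(1-c)\psi'+c\bigotimes_j\psi_j$ with a state $\psi'$. On one copy,
\[\Tr\Big(\psi\bigotimes_j\Delta_{p_j}X_j\Big)=(1-c)\Tr\Big(\psi'\bigotimes_jX_j\Big)+\frac cN\sum_\alpha\Big(\mon_0+\frac{Nz_\alpha}c\mon_\alpha\Big).\]
This is a convex combination of forms $\bra\Psi M_0X_1\cdots X_kM_k\ket\Psi$ with contractions $M_s$. For the first term, take a purification $\Psi'\in\cH$ of $\psi'$, let $M_0=M_k^\dagger=\ket\Psi\bra{\Psi'}$, and let the other $M_s$ be the identity. For the remaining terms use Lemma~\ref{lem:chain}, or take every $M_s=\ketbra\Psi$ if $z_\alpha=0$.

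The form on $n$ copies is the $n$-th tensor power of this one. So it is a convex combination of forms of the same shape, and its modulus at $(P_1,\ldots,P_k)$ is at most $\prod_j\norm{P_j}\leq1$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:simulation}
Let $\psi$ be an $r$-noisy $k$-partite state, let $t\geq2$, and let $0<\epsilon<1$. There is an explicitly computable
\[D=O\left(\kappa^4\left(\frac{k^7\log^3(t/\epsilon)}{r\epsilon^3}\right)^{12}\right)\]
with the following property. For every $n$ and every $n$-copy strategy with $t$ answers, there is a $D$-copy strategy with shared randomness such that, on every tuple of questions, the two answer distributions have total variation distance at most $\epsilon$.
\end{theorem}

We give the consequences first and then prove the theorem.

\begin{theorem}\label{thm:copies}
Let $G$ be a game with at most $t\geq2$ answers per player, and let $0<\epsilon<1$. Then $\omega_D(G,\psi)\geq\omega^*(G,\psi)-\epsilon$ for some $D\leq C_\psi\big(\epsilon^{-1}\log(t/\epsilon)\big)^{36}$, where $C_\psi$ depends only on $\psi$, in each of the following cases.
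\begin{enumerate}
\item $\psi$ is bipartite with $\rho=\rho(\psi)<1$. Here $C_\psi=O\big(m^{48}\lambda^{-4}(1-\rho)^{-12}\big)$.
\item $\psi$ is $k$-partite and has full rank.
\item $\psi$ is bipartite and has no coherent common bit.
\end{enumerate}
\end{theorem}
\begin{proof}
In cases 1 and 2, Theorem~\ref{thm:simulation} applies by Lemmas~\ref{lem:bipartite} and~\ref{lem:fullrank}. Fixing the best value of the shared randomness gives $\omega_D(G,\psi)\geq\omega_n(G,\psi)-\epsilon$ for every $n$.

In case 3, take the blocks from Lemma~\ref{lem:blocks} and set $\varphi=\bigotimes_c\psi^{(c)}$. By~\eqref{eqn:tensor}, $\rho(\varphi)<1$. The players can turn a copy of $\varphi$ into a copy of $\psi$ by choosing $c$ with shared randomness. Therefore
\begin{equation}\label{eqn:phi}
\omega^*(G,\psi)\leq\omega^*(G,\varphi).
\end{equation}
Let $D'$ be the bound of case 1 for $\varphi$ and $\epsilon/2$. Given copies of $\psi$, both players can learn the label $c$ of each copy by a local measurement. By the Chernoff bound, $O_\psi(D'+\log(1/\epsilon))$ copies contain at least $D'$ with each label, except with probability $\epsilon/2$. In that event the players hold $\varphi^{\otimes D'}$.
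\end{proof}

Case 1 includes all noisy MESs, with $\lambda=1/m$. The next proposition applies, for example, to slightly depolarized EPR pairs, which beat the classical value of the CHSH game.

\begin{proposition}\label{prop:lower}
Let $\psi$ be bipartite, and suppose $\omega_1(G_0,\psi)$ exceeds the classical value of some game $G_0$. Then there are games with arbitrarily large $t$ for which accuracy $\epsilon=1/2$ requires $\Omega_\psi(\log t)$ copies.
\end{proposition}
\begin{proof}
Fix a threshold strictly between the two values. Let $G_N$ consist of $N$ parallel instances of $G_0$, and let the players win if the fraction of instances won exceeds the threshold. Then $\log t=\Theta(N)$ and $\omega^*(G_N,\psi)\to1$. Rao's concentration bound~\cite{Rao} states that the classical value of such a game is $2^{-\Omega(N)}$. Since $\psi^{\otimes D}$ is at most $m^{2D}$ times the maximally mixed state, $\omega_D(G_N,\psi)\leq m^{2D}2^{-\Omega(N)}$.
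\end{proof}

Formally, a language is in $\MIP^\psi$ if there are constants $c_0<c_1$ and a polynomial-time two-prover one-round verifier with the following property. Its game $G_z$ on input $z$ has $\omega^*(G_z,\psi)\geq c_1$ if $z$ is in the language, and $\omega^*(G_z,\psi)\leq c_0$ otherwise.

\begin{theorem}\label{thm:dichotomy}
Let $\psi$ be a bipartite state whose entries can be approximated to $b$ bits in time $\poly(b)$. If $\psi$ has no coherent common bit, then $\MIP^\psi=\NEXP$. If it has one, then $\MIP^\psi=\RE$.
\end{theorem}

Theorem~\ref{thm:dichotomy} is proved in Section~\ref{sec:dichotomy}.

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
Set
\[\delta=\frac\epsilon{60k},\qquad q=\Big\lceil\log_2\frac{t^k}\delta\Big\rceil,\qquad\gamma=\frac{r\delta}{8q^2},\qquad d=\Big\lceil\frac{k^2\ln t}{\gamma\delta^2}\Big\rceil.\]
Take $L=O(d^2\log d)$ from Lemma~\ref{lem:lowdegree} and $D=O(\kappa^4L^5/\delta^4)$ from Lemma~\ref{lem:hash}. Since $d\geq\delta^{-3}$, we have $D=O(\kappa^4d^{12})$. This is the stated bound, because $d=O(k^7\log^3(t/\epsilon)/(r\epsilon^3))$.

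Player $j$ gets a private workspace $\cW_j$ with orthonormal basis $\{\ket\bot\}\cup\{\ket{S,a}:S\subseteq[n],a\in[t]\}$. To \emph{read the answer} means to measure in this basis and output $a$, or $1$ on outcome $\bot$. Let $\cW=\bigotimes_j\cW_j$.

Fix a tuple of questions, and let $P_j=(P_{j,a})_a$ be the POVM of player $j$. Fix an event $\cE\subseteq[t]^k$, and let $\pi$ be its probability. Each operator with subscript $j$ below is built from $P_j$ and the shared randomness alone. The vectors are used only in the analysis.

\begin{itemize}
\item \textbf{Smoothing.} Apply Lemma~\ref{lem:gentle} to $P_j$ to obtain $p_j\in[1-\gamma,1]$ and isometries $K_j,K_j^{(1)},\ldots,K_j^{(n)}$. Let $\pi'$ be the probability of $\cE$ under the POVMs $\Delta_{p_j}P_j$. By Lemma~\ref{lem:smooth}, $|\pi-\pi'|\leq2\delta$.

\item \textbf{Low-influence implementation.} The isometries $J_j=\ket\bot\otimes\id$ and $K_j$ have orthogonal ranges. Hence
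\[U_j=K_jJ_j^\dagger+J_jK_j^\dagger+\big(\id-J_jJ_j^\dagger-K_jK_j^\dagger\big)\]
is a Hermitian unitary on $\cW_j\otimes A_j^{\otimes n}$ with $U_jJ_j=K_j$. Put $v_0=\ket\bot^{\otimes k}\otimes\Psi^{\otimes n}$ and $v_j=U_jv_{j-1}$. Then also $U_jv_j=v_{j-1}$, and
\[v_j=(K_1\otimes\cdots\otimes K_j\otimes J_{j+1}\otimes\cdots\otimes J_k)\Psi^{\otimes n}.\]
Replacing every $K_l$ by $K_l^{(i)}$ gives a vector fixed by $\Lambda_i$. The isometries act on different systems, so replacing them one at a time shows that
\[\norm{(\id-\Lambda_i)v_j}\leq\sum_{l=1}^k\norm{(K_l-K_l^{(i)})\Psi^{\otimes n}}.\]
By Cauchy--Schwarz and Lemma~\ref{lem:gentle}, $\Inf(v_j)\leq k^2(\ln t)/\gamma\leq\delta^2d$.

\item \textbf{Low-degree approximation.} Put $w_j=v_j^{\leq d}$ and $Z_j=(\Delta_{1-1/d}U_j)^{\leq L}$. Note that $w_0=v_0$. By Lemma~\ref{lem:lowdegree}, $Z_j$ is Hermitian, $\norm{Z_j\Pi_{\leq d}}\leq2$, and
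\[\norm{Z_jw_{j-1}-w_j}\leq6\delta,\qquad\norm{Z_jw_j-w_{j-1}}\leq6\delta.\]

\item \textbf{Dimension reduction.} The shared randomness is a uniform function $h:[n]\to[D]$. Apply the map $F\mapsto F^h$ of Definition~\ref{def:hash}. For a vector $x$ depending on $h$, write $N_2(x)=(\E_h\norm x^2)^{1/2}$.

The square of each norm in the last display expands into four inner products. By Lemma~\ref{lem:hash}, with some operators equal to $\id$, each is within $\delta^2$ of the expectation of its hashed version. Since $36\delta^2+4\delta^2\leq49\delta^2$,
\[N_2(Z_j^hw_{j-1}^h-w_j^h)\leq7\delta,\qquad N_2(Z_j^hw_j^h-w_{j-1}^h)\leq7\delta.\]

\item \textbf{Rounding.} The operator $\widetilde U_j=\sgn(Z_j^h)$ is a unitary on $\cW_j\otimes A_j^{\otimes D}$. In the new strategy, player $j$ prepares $\ket\bot$, applies $\widetilde U_j$ and reads the answer. This is a POVM on $A_j^{\otimes D}$ that depends only on $h$ and the player's own question.

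The initial state is $\ket\bot^{\otimes k}\otimes\Psi^{\otimes D}=w_0^h$, and the final state is $\widetilde v=\widetilde U_k\cdots\widetilde U_1w_0^h$. Lemma~\ref{lem:round} gives $N_2(\widetilde U_jw_{j-1}^h-w_j^h)\leq28\delta$. As the $\widetilde U_j$ are unitary, the triangle inequality yields $N_2(\widetilde v-w_k^h)\leq28k\delta$.
\end{itemize}

Let $\Gamma$ be the projection on $\cW$ onto the outcomes whose answers lie in $\cE$. Then $\pi'=\norm{\Gamma v_k}^2$, and the new strategy gives $\cE$ probability $\widetilde\pi=N_2(\Gamma\widetilde v)^2$. Lemma~\ref{lem:hash}, applied to the degree-zero operators $\Gamma$ and $\id$, shows that $|N_2(\Gamma w_k^h)^2-\norm{\Gamma w_k}^2|\leq\delta^2$. So these two norms differ by at most $\delta$. Also $\norm{v_k-w_k}\leq\delta$ by Fact~\ref{fac:basic}. Hence
\[\big|\sqrt{\widetilde\pi}-\sqrt{\pi'}\big|\leq(28k+2)\delta\leq29k\delta.\]
We conclude that $|\widetilde\pi-\pi|\leq58k\delta+2\delta\leq\epsilon$ for every event $\cE$.
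\end{proof}

\begin{remark}
The simulation theorem in~\cite{QY21} uses no shared randomness, whereas Theorem~\ref{thm:simulation} does. This makes no difference for game values. For a guarantee on every tuple of questions, it cannot be avoided if $D$ is to be independent of the number of questions. Indeed, without shared randomness, Equality can be solved with messages of constant length using noisy EPR pairs, but not with a bounded number of them~\cite{KL}.
\end{remark}

\section{Summary and open problems}\label{sec:open}

For every bipartite state, either a number of copies polynomial in the answer length is enough, or the value is undecidable to approximate. The first alternative also holds for all full-rank multipartite states. Several questions remain.
\begin{enumerate}
\item What is the right power of $\log t$? Our bounds place it between $1$ and $36$.
\item Which states of three or more parties, without full rank, give decidable games?
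\item Do polylogarithmically many copies suffice for the fully quantum games of~\cite{QY23}?
\item For games given as explicit tables, our bound yields witnesses of quasi-polynomial size at constant accuracy. Is the problem in $\mathrm{NP}$ when $t$ is unbounded?
\end{enumerate}

\section{Smoothing measurements}\label{sec:smooth}

This section shows that a noisy state tolerates a little more noise.

\begin{lemma}\label{lem:smooth}
Let $\psi$ be $r$-noisy, $0<\delta<1$, $q=\lceil\log_2(t^k/\delta)\rceil$ and $\gamma=r\delta/(8q^2)$. Let $P_1,\ldots,P_k$ be $t$-outcome POVMs on $n$ copies, and let $p_1,\ldots,p_k\in[1-\gamma,1]$. Replacing each $P_j$ by $\Delta_{p_j}P_j$ changes the probability of any event $\cE\subseteq[t]^k$ by at most $2\delta$.
\end{lemma}
\begin{proof}
Put $c_j=(1-p_j)/\gamma\in[0,1]$, and consider the polynomial
\[f(z)=\sum_{a\in\cE}\Tr\Big(\psi^{\otimes n}\bigotimes_j\Delta_{1-c_jz}P_{j,a_j}\Big).\]
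We must bound $|f(\gamma)-f(0)|$. For $z\in[0,1]$, the number $f(z)$ is a probability. For complex $z$ with $|z|\leq r$, Definition~\ref{def:noisy} gives $|f(z)|\leq t^k$.

Let $g$ be the Taylor polynomial of $f$ at $0$ of degree $q$. By Cauchy's estimate, $|f-g|\leq t^k2^{-q}\leq\delta$ on $[0,r/2]$. So $|g|\leq2$ on this interval, and Fact~\ref{fac:poly} gives $|g'|\leq8q^2/r$ there. Since $g(0)=f(0)$ and $\gamma\leq r/2$,
\[|f(\gamma)-f(0)|\leq\delta+8q^2\gamma/r=2\delta.\qedhere\]
\end{proof}

\section{Implementing measurements with low influence}\label{sec:gentle}

The following lemma implements a smoothed measurement so that it depends weakly on most copies. It uses the workspace $\cW_j$ from the proof of Theorem~\ref{thm:simulation}.

\begin{lemma}\label{lem:gentle}
Let $P=(P_a)_{a\in[t]}$ be a POVM on $A_j^{\otimes n}$, and let $0<\gamma<1$. There are $p\in[1-\gamma,1]$ and isometries $K,K^{(1)},\ldots,K^{(n)}:A_j^{\otimes n}\to\cW_j\otimes A_j^{\otimes n}$ with the following properties.
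\begin{enumerate}
\item $(\bra\bot\otimes\id)K=0$. Applying $K$ and reading the answer implements $\Delta_pP$.
\item $K^{(i)}$ acts as the identity on copy $i$.
\item $\sum_i\norm{(K-K^{(i)})\Psi^{\otimes n}}^2\leq(\ln t)/\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $S\subseteq[n]$, define
\[\chi_a^S=\Tr_{S^c}\Big((\psi_j^{\otimes n})^{1/2}P_a(\psi_j^{\otimes n})^{1/2}\Big),\qquad\chi^S=\sum_a\ketbra a\otimes\chi_a^S.\]
Then $\chi^S$ is a classical--quantum state with quantum marginal $\psi_j^{\otimes S}$. Put
\[K_a^S=(\chi_a^S)^{1/2}(\psi_j^{\otimes S})^{-1/2}\otimes\id_{S^c},\qquad K^S=\sum_a\ket a\otimes K_a^S.\]
We have $(K_a^S)^\dagger K_a^S=(P_a)_S$, so $K^S$ is an isometry.

Let $g(S)$ be the mutual information between the two parts of $\chi^S$. One part is classical with $t$ values, so $0\leq g(S)\leq\ln t$. Write $\mathrm H$ for the von Neumann entropy. For $i\in S$, Fact~\ref{fac:hellinger} gives
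\begin{align}
\norm{(K^S-K^{S\setminus i})\Psi^{\otimes n}}^2&=\Big\|\sqrt{\chi^S}-\sqrt{\chi^{S\setminus i}\otimes\psi_j}\Big\|_2^2\leq\mathrm D\big(\chi^S\,\big\|\,\chi^{S\setminus i}\otimes\psi_j\big)\nonumber\\
&=\mathrm H(\chi^{S\setminus i})+\mathrm H(\psi_j)-\mathrm H(\chi^S)=g(S)-g(S\setminus i).\label{eqn:increment}
\end{align}
In particular, $g$ is monotone.

Let $S$ contain each $i$ independently with probability $p$, and put $\bar g(p)=\E_Sg(S)$. Differentiating the product measure gives Russo's formula
\[\bar g'(p)=\sum_i\E_S\big[g(S\cup i)-g(S\setminus i)\big].\]
By the mean value theorem, some $p\in[1-\gamma,1]$ has $\bar g'(p)\leq(\ln t)/\gamma$. With this $p$, define
\[K=\sum_S\sqrt{\Pr[S]}\,\ket S\otimes K^S,\qquad K^{(i)}=\sum_S\sqrt{\Pr[S]}\,\ket S\otimes K^{S\setminus i}.\]
Item 1 follows from $\E_S(P_a)_S=\Delta_pP_a$, and item 2 holds by construction. By~\eqref{eqn:increment} and monotonicity, the sum in item 3 is at most $\sum_i\E_S[g(S)-g(S\setminus i)]\leq\bar g'(p)$.
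\end{proof}

\section{Low-degree approximation}\label{sec:lowdegree}

We next show that a contraction can be replaced by a low-degree operator wherever it maps one low-influence vector to another. The replacement does not depend on the vectors.

\begin{lemma}\label{lem:lowdegree}
For every integer $d\geq2$ there is an integer $L$ with $d\leq L=O(d^2\log d)$ such that the following holds. Let $U$ be a Hermitian contraction of player $j$, and put $Z=(\Delta_{1-1/d}U)^{\leq L}$.
\begin{enumerate}
\item $Z$ is Hermitian and $\norm{Z\Pi_{\leq d}}\leq2$.
\item Let $\delta\geq1/d$. If $v$ and $w=Uv$ are unit vectors of influence at most $\delta^2d$, then $\norm{Zv^{\leq d}-w^{\leq d}}\leq6\delta$.
\end{enumerate}
\end{lemma}

The point is that, on low-degree vectors, the homogeneous parts of $U$ grow only polynomially with their degree.

\begin{claim}\label{claim:homogeneous}
For $l\geq2d+2$, we have $\norm{U^{=l}\Pi_{\leq d}}\leq(17l)^{3d}$.
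\end{claim}
\begin{proof}
Fix $s$ with $|s-l|\leq d$, so that $d+2\leq s\leq2l$. By item 3 of Fact~\ref{fac:basic},
\[f(z)=z^{d-s}\,\Pi_s(\Delta_zU)\Pi_{\leq d}\]
is a polynomial of degree at most $2d$. One of its coefficients is $\Pi_sU^{=l}\Pi_{\leq d}$. By item 2 of that fact, $\norm{f(z)}\leq(1-1/s)^{-s}\leq4$ on $[1-1/s,1]$. Fact~\ref{fac:poly} then gives $\norm{f(z)}\leq4(8s+1)^{2d}\leq4(17l)^{2d}$ on the unit circle. By Cauchy's estimate, each coefficient obeys the same bound. Summing over the $2d+1\leq l$ values of $s$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lowdegree}]
Let $U'=\Delta_{1-1/d}U$, which is a contraction. Take $L=\lceil Cd^2\ln d\rceil$ for a large absolute constant $C$. Then $(17l)^{3d}\leq e^{l/(2d)}$ for all $l\geq L$, and Claim~\ref{claim:homogeneous} gives
\begin{equation}\label{eqn:tail}
\norm{(U'-Z)\Pi_{\leq d}}\leq\sum_{l>L}e^{-l/(2d)}\leq2de^{-L/(2d)}\leq1/d.
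\end{equation}
The coefficients of $Z$ are real multiples of those of $U$, so item 1 follows.

For item 2, let $S$ contain each $i$ independently with probability $1-1/d$, and put $\Lambda=\prod_{i\notin S}\Lambda_i$. From $U_S\Lambda=\Lambda U\Lambda$ we get
\[U_Sv-w=U_S(v-\Lambda v)+\Lambda U(\Lambda v-v)+(\Lambda w-w).\]
Since $\id-\Lambda\leq\sum_{i\notin S}(\id-\Lambda_i)$, we have $\E_S\norm{v-\Lambda v}^2\leq\Inf(v)/d\leq\delta^2$. The same holds for $w$. Averaging over $S$ gives $\norm{U'v-w}\leq3\delta$. Truncating $v$ and $w$ to degree $d$ costs at most $\delta$ each, by Fact~\ref{fac:basic}. Replacing $U'$ by $Z$ then costs at most $\delta$, by~\eqref{eqn:tail}.
\end{proof}

\section{Dimension reduction}\label{sec:hash}

\begin{definition}[Centered hashing]\label{def:hash}
Let $h:[n]\to[D]$, and let $F$ be a vector or an operator of player $j$ on $n$ copies. Introduce commuting variables $y_{b,\beta}$ for $b\in[D]$ and nonzero basis indices $\beta$. Set $y_{b,0}=1$ and $\bar y_\beta=\frac1D\sum_by_{b,\beta}$. Form the polynomial
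\[\sum_\sigma\widehat F(\sigma)\prod_{i\in\supp\sigma}\big(y_{h(i),\sigma_i}-\bar y_{\sigma_i}\big).\]
Then $F^h$ is the vector or operator on $D$ copies whose coefficient at $\sigma'$ is the coefficient of $\prod_by_{b,\sigma'_b}$ in this polynomial. Monomials with two or more factors from one bucket $b$ are discarded.
\end{definition}

The map $F\mapsto F^h$ is linear and keeps the coefficient of a degree-zero element. In particular, $\id^h=\id$. The coefficients of $F^h$ are real linear combinations of those of $F$. So the map preserves Hermiticity, and it preserves the property of acting only on the factor $\cW_j$ of the workspace.

\begin{lemma}\label{lem:hash}
There is an absolute constant $C$ such that the following holds for $1\leq d\leq L$, $0<\delta<1$ and $D\geq C\kappa^4L^5/\delta^4$. Let $u,v$ be vectors of norm at most $1$ and degree at most $d$. Let $Z,Z'$ be Hermitian operators of player $j$ of degree at most $L$, with $\norm{Z\Pi_{\leq d}}\leq2$ and $\norm{Z'\Pi_{\leq d}}\leq2$. For uniformly random $h$,
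\[\Big|\E_h\bra{u^h}Z^hZ'^h\ket{v^h}-\bra uZZ'\ket v\Big|\leq\delta^2.\]
\end{lemma}

We express both quantities through one polynomial. Consider the patterns $\alpha=(\alpha_0,\ldots,\alpha_3)$ of Section~\ref{sec:noisy}, with $\ell=2$ and $j_1=j_2=j$. There are at most $m^{4k+4}$ of them. For a quadruple $\boldsymbol\sigma=(\sigma^0,\ldots,\sigma^3)$ of index strings, let $\boldsymbol\sigma(i)=(\sigma^0_i,\ldots,\sigma^3_i)$ be its pattern at copy $i$. Define
\[c(\boldsymbol\sigma)=\bra{\widehat u(\sigma^0)}\widehat Z(\sigma^1)\widehat{Z'}(\sigma^2)\ket{\widehat v(\sigma^3)},\qquad\Phi(z)=\sum_{\boldsymbol\sigma}c(\boldsymbol\sigma)\prod_{i=1}^nz_{\boldsymbol\sigma(i)}.\]
The variables of $\Phi$ are the $z_\alpha$ with $|\alpha|\geq2$. The other symbols are fixed by the convention
\begin{equation}\label{eqn:convention}
z_0=1,\qquad z_\alpha=0\quad\text{for }|\alpha|=1.
\end{equation}
Each variable accounts for at least two nonzero indices, so $\deg\Phi\leq d+L\leq2L$.

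Let $\tau_\alpha=\bra{e_{\alpha_0}}B_{\alpha_1}B_{\alpha_2}\ket{e_{\alpha_3}}$ be the moments of one copy. They satisfy~\eqref{eqn:convention} and $|\tau_\alpha|\leq1$. Expanding all four arguments gives
\[\Phi(\tau)=\bra uZZ'\ket v.\]

\begin{claim}\label{claim:polydisc}
Let $R=1/(16\kappa L^2)$. If $z$ is complex with $\max_{|\alpha|\geq2}|z_\alpha|\leq R$, then $|\Phi(\tau+z)|\leq11$.
\end{claim}
\begin{proof}
Call a point \emph{elementary} if it is $\tau$, or if it has at most one nonzero variable and that variable has modulus at most $\lambda/4$. For an elementary point $x$, there are contractions $M_0,M_1,M_2$ on $\cH\otimes\mathbb C^2$, fixing $\Psi$ together with their adjoints, such that
\[x_\alpha=\bra{e_{\alpha_0}}M_0B_{\alpha_1}M_1B_{\alpha_2}M_2\ket{e_{\alpha_3}}\qquad\text{for all patterns }\alpha.\]
For $\tau$ take the identity, and for the other points use Lemma~\ref{lem:chain}.

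Given elementary points $x^{(1)},\ldots,x^{(n)}$, let $\mathbf M_s$ be the tensor product of their operators $M_s$. Then
\[\sum_{\boldsymbol\sigma}c(\boldsymbol\sigma)\prod_ix^{(i)}_{\boldsymbol\sigma(i)}=\bra u\mathbf M_0Z\mathbf M_1Z'\mathbf M_2\ket v.\]
The vector $\mathbf M_2v$ is a sum of terms in which all but at most $d$ copies are in the state $\Psi$. So it lies in the range of $\Pi_{\leq d}$, extended by the identity on the flags. The same holds for $\mathbf M_0^\dagger u$. Hence the expression has modulus at most $\norm{Z\mathbf M_0^\dagger u}\,\norm{Z'\mathbf M_2v}\leq4$.

Let $\cC$ be the convex hull of the elementary points. A point of $\cC$ is the mean of a random elementary point. Drawing $x^{(1)},\ldots,x^{(n)}$ independently from this distribution shows that $|\Phi|\leq4$ on $\cC$. By the definition of $\kappa$, the set $\cC$ contains the polydisc of radius $1/\kappa$ around $0$.

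Put $\theta=1/(16L^2)$. Then $z/\theta\in\cC$, and so
\[x=\frac{\tau+z}{1+\theta}=\frac{\tau+\theta\,(z/\theta)}{1+\theta}\in\cC.\]
As $0\in\cC$, the polynomial $s\mapsto\Phi(sx)$ is bounded by $4$ on $[0,1]$. By Fact~\ref{fac:poly}, its modulus at $s=1+\theta$ is at most $4e^{4L\sqrt\theta}=4e\leq11$.
\end{proof}

We turn to the hashed inner product. Give $u,Z,Z',v$ separate families of variables $y^0,y^1,y^2,y^3$ in Definition~\ref{def:hash}. For a pattern $\alpha$, write $y_b^\alpha=\prod_{s=0}^3y^s_{b,\alpha_s}$. Define a linear functional $\cL$ on polynomials in these variables by
\[\cL\Big(\prod_{b=1}^Dy_b^{\alpha(b)}\Big)=\prod_{b=1}^D\tau_{\alpha(b)}\]
for all patterns $\alpha(1),\ldots,\alpha(D)$, and let $\cL$ vanish on every other monomial. This functional need not be positive. We only use that it has modulus at most $1$ on monomials and factors over polynomials in disjoint sets of buckets. Finally, define the centered empirical moments
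\[W_\alpha=\frac1D\sum_{b=1}^D\ \prod_{s\in\supp\alpha}\big(y^s_{b,\alpha_s}-\bar y^s_{\alpha_s}\big).\]
They satisfy~\eqref{eqn:convention} identically. This is the reason for subtracting the means.

\begin{claim}\label{claim:identity}
$\E_h\bra{u^h}Z^hZ'^h\ket{v^h}=\cL(\Phi(W))$.
\end{claim}
\begin{proof}
The functional $\cL$ vanishes on every multiple of a monomial discarded in Definition~\ref{def:hash}. Therefore, for each $h$,
\[\bra{u^h}Z^hZ'^h\ket{v^h}=\cL\bigg(\sum_{\boldsymbol\sigma}c(\boldsymbol\sigma)\prod_{i=1}^n\ \prod_{s:\sigma_i^s\neq0}\big(y^s_{h(i),\sigma^s_i}-\bar y^s_{\sigma^s_i}\big)\bigg).\]
The values $h(i)$ are independent, and the mean of the $i$-th factor is $W_{\boldsymbol\sigma(i)}$.
\end{proof}

\begin{claim}\label{claim:moments}
Let $D\geq128L$ and $1\leq q\leq2L$. For all patterns $\alpha^1,\ldots,\alpha^q$ with $|\alpha^l|\geq2$,
\[\Big|\cL\Big(\prod_{l=1}^q(W_{\alpha^l}-\tau_{\alpha^l})\Big)\Big|\leq\Big(32\sqrt{128L/D}\Big)^q.\]
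\end{claim}
\begin{proof}
For any pattern $\beta$, put $Y_\beta=\frac1D\sum_b(y_b^\beta-\tau_\beta)$. We first show that, for $1\leq p\leq D$,
\begin{equation}\label{eqn:Y}
|\cL(Y_{\beta^1}\cdots Y_{\beta^p})|\leq(16p/D)^{p/2}.
\end{equation}
The quantity inside the modulus is the average of $\cL\big(\prod_l(y_{b_l}^{\beta^l}-\tau_{\beta^l})\big)$ over $(b_1,\ldots,b_p)\in[D]^p$. Each term has modulus at most $2^p$. It vanishes if some bucket occurs exactly once. If no bucket does, at least $p/2$ positions repeat an earlier value. By a union bound over the set of these positions, this has probability at most $2^p(p/D)^{p/2}$. This proves~\eqref{eqn:Y}.

Let $\alpha|_S$ be the pattern $\alpha$ with the entries outside $S$ set to zero. For $s\in\supp\alpha$ we have $\bar y^s_{\alpha_s}=Y_{\alpha|_{\{s\}}}$. Hence
\[W_\alpha=\sum_{S\subseteq\supp\alpha}\big(\tau_{\alpha|_S}+Y_{\alpha|_S}\big)\prod_{s\in\supp\alpha\setminus S}\big(-Y_{\alpha|_{\{s\}}}\big),\]
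where $Y_0=0$. So $W_\alpha-\tau_\alpha$ is a sum of at most $32$ terms. Each term is a product of between one and four factors $Y_\beta$, with a coefficient of modulus at most $1$.

The product in the claim therefore expands into at most $32^q$ terms, each with $p$ factors for some $q\leq p\leq4q\leq8L$. By~\eqref{eqn:Y}, each contributes at most $(128L/D)^{q/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Expand $\Phi$ around $\tau$. By Claim~\ref{claim:polydisc} and Cauchy's estimate on a polydisc, every coefficient of total degree $q$ has modulus at most $11R^{-q}$. There are at most $\kappa^q$ monomials of degree $q$. Claims~\ref{claim:identity} and~\ref{claim:moments} now give
\[\Big|\E_h\bra{u^h}Z^hZ'^h\ket{v^h}-\Phi(\tau)\Big|\leq11\sum_{q=1}^{2L}\eta^q,\qquad\eta=\frac{32\kappa}R\sqrt{\frac{128L}D}=O\bigg(\kappa^2\sqrt{\frac{L^5}D}\bigg).\]
For a large enough $C$, we have $D\geq128L$ and $\eta\leq\delta^2/22$. The error is then at most $22\eta\leq\delta^2$.
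\end{proof}

\section{Rounding}\label{sec:round}

The hashed operators may have large norm, but the following lemma needs no bound on it. Let $\sgn(x)=1$ for $x\geq0$ and $\sgn(x)=-1$ for $x<0$.

\begin{lemma}\label{lem:round}
For every Hermitian operator $Z$ and all vectors $v,w$,
\[\norm{\sgn(Z)v-w}\leq2\norm{Zv-w}+2\norm{Zw-v}.\]
\end{lemma}
\begin{proof}
For real $x$ we have $|\sgn(x)-1|\leq2|x-1|$ and $|\sgn(x)+1|\leq2|x+1|$. Apply these bounds, through the spectral theorem, to the identity
\[2(\sgn(Z)v-w)=(\sgn(Z)-\id)(v+w)+(\sgn(Z)+\id)(v-w).\]
We get $\norm{\sgn(Z)v-w}\leq\norm{(Z-\id)(v+w)}+\norm{(Z+\id)(v-w)}$. The two vectors on the right are $(Zv-w)\pm(Zw-v)$.
\end{proof}

\section{Proof of the dichotomy}\label{sec:dichotomy}

We first show that a coherent common bit yields large maximally entangled states with constant fidelity. The proof reduces to dephased EPR pairs and then uses the Hamming-code construction of~\cite{DJQYZ}. Let $\ket{\Omega_N}=N^{-1/2}\sum_{x=1}^N\ket{x,x}$.

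\begin{lemma}\label{lem:extract}
If $\psi$ has a coherent common bit, there is $\nu>0$ with the following property. For every $N$, local operations turn finitely many copies of $\psi$ into a state $\phi$ with $\bra{\Omega_N}\phi\ket{\Omega_N}\geq\nu$.
\end{lemma}
\begin{proof}
Let $(E_1,F_1)$ be the common bit, and put $E_0=\id-E_1$ and $F_0=\id-F_1$. The state $\psi$ is supported on the range of $E_0\otimes F_0+E_1\otimes F_1$, and its off-diagonal block is nonzero. So there are unit vectors $a_c,b_c$ in the ranges of $E_c,F_c$ such that $\eta=\bra{a_0,b_0}\psi\ket{a_1,b_1}>0$.

The first player applies the channel with Kraus operators $\ket0\bra{a_0}+\ket1\bra{a_1}$ and $\ket c\bra a$. Here $c\in\{0,1\}$, and $a$ ranges over an orthonormal basis of the complement of $a_c$ in the range of $E_c$. The second player does the same with $b_c$ and $F_c$. The result is a two-qubit state
\[\pi\ketbra{00}+(1-\pi)\ketbra{11}+\eta\big(\ket{00}\bra{11}+\ket{11}\bra{00}\big),\qquad0<\pi<1.\]
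On two copies of this state, each player measures the parity of the two local qubits. The outcomes agree, and they are odd with probability $2\pi(1-\pi)$. After relabeling, the players then hold the dephased EPR pair
\[\tfrac12\big(\ketbra{00}+\ketbra{11}\big)+\tfrac\zeta2\big(\ket{00}\bra{11}+\ket{11}\bra{00}\big),\qquad\zeta=\frac{\eta^2}{\pi(1-\pi)}\in(0,1].\]

Choose $s\geq2$ with $2^s\geq N$, and put $n=2^s-1$. With enough copies of $\psi$, the players obtain $n$ such pairs with probability at least $1/2$. Their state is then
\[2^{-n}\sum_{x,x'\in\{0,1\}^n}\zeta^{|x\oplus x'|}\ket{x,x}\bra{x',x'}.\]
The Hamming code partitions $\{0,1\}^n$ into balls of radius one and size $2^s$. Split each ball into as many cells of size $N$ as possible, and a remainder. Both players measure which part contains $x$, and their outcomes agree. With probability at least $1/2$ it is a cell, which they relabel by $[N]$. Strings in a cell are at distance at most two, so the overlap with $\Omega_N$ is at least $\zeta^2$. In all other cases the players output a fixed state. Thus $\nu=\zeta^2/4$ works.
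\end{proof}

\begin{fact}[\cite{JNVWY,Yuen}]\label{fac:re}
For every language in $\RE$ and every constant $c_0>0$, there is a polynomial-time two-prover one-round verifier with the following properties. On inputs in the language, some strategy on some $\Omega_N$ wins with probability $1$. On other inputs, every entangled strategy wins with probability at most $c_0$.
\end{fact}

The case $c_0=1/2$ is in~\cite{JNVWY}. The perfect strategies there are projective and consistent, so their measurements commute with the marginals, and they restrict to a maximally entangled state. Yuen's theorem~\cite{Yuen} lowers the soundness to any constant with polynomially many parallel repetitions. It is used in the same way in~\cite{DJQYZ}.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
For every $\psi$ as in the theorem, $\MIP^\psi\subseteq\RE$. Indeed, we can enumerate all $n$ and all $n$-copy strategies with rational entries, and accept once a winning probability is certified to exceed $(c_0+c_1)/2$.

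\medskip\noindent\textbf{With a coherent common bit.} Take $\nu$ from Lemma~\ref{lem:extract}, and use Fact~\ref{fac:re} with $c_0=\nu/2$. The acceptance operator of a perfect strategy on $\Omega_N$ lies between $0$ and $\id$ and fixes $\Omega_N$. So it is at least $\ketbra{\Omega_N}$, and the same measurements win with probability at least $\nu$ on $\phi$. Taking $c_1=\nu$ gives $\RE\subseteq\MIP^\psi$.

\medskip\noindent\textbf{Without a coherent common bit: the upper bound.} Put $\epsilon=(c_1-c_0)/4$. Since $\log t=\poly(|z|)$, Theorem~\ref{thm:copies} gives $D=\poly(|z|)$. A $D$-copy strategy consists of exponentially many matrices of exponential size. At a loss of $\epsilon/4$, their entries can be taken rational with $\poly(|z|)$ bits. To see this, mix each POVM slightly with the uniform one, round all but one of its elements, and define the last by subtraction.

A nondeterministic machine guesses these matrices, checks that they form POVMs, and computes the winning probability to within $\epsilon/4$. It accepts if the result exceeds $(c_0+c_1)/2$. This takes exponential time, so $\MIP^\psi\subseteq\NEXP$.

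\medskip\noindent\textbf{Without a coherent common bit: the lower bound.} We use the consistency test of~\cite{DFN}. Every language in $\NEXP$ has a two-prover one-round verifier whose game $G$ has classical value $1$ on inputs in the language and at most $1/2$ otherwise~\cite{FL}. Make the two question sets disjoint. In the new game $G'$, the verifier samples $(x,y)$ as in $G$ and runs one of three tests uniformly at random. It plays $G$ on $(x,y)$, or it sends $x$ to both provers, or it sends $y$ to both. The last two tests require equal answers. A perfect deterministic strategy for $G$ gives one for $G'$.

For soundness, \eqref{eqn:phi} lets us assume that the provers share copies of a state $\varphi$ with $\rho=\rho(\varphi)<1$. Suppose both receive the question $w$. Let $(P_a)$ and $(Q_a)$ be their POVMs, with outcome probabilities $p_a$ and $q_a$. We have $\langle P_a-p_a\id,P_a-p_a\id\rangle\leq p_a-p_a^2$, and likewise for $Q_a$. Put $\Sigma=\frac12\sum_a(p_a^2+q_a^2)$. By~\eqref{eqn:tensor}, the answers agree with probability at most
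\[\sum_a\Big(p_aq_a+\rho\sqrt{(p_a-p_a^2)(q_a-q_a^2)}\Big)\leq\Sigma+\rho(1-\Sigma).\]
So the probability $f_w$ of disagreement satisfies
\[f_w\geq(1-\rho)(1-\Sigma)\geq\frac{1-\rho}2\Big(\big(1-\max_ap_a\big)+\big(1-\max_aq_a\big)\Big).\]
Thus each prover departs from its most likely answer to $w$ with probability at most $2f_w/(1-\rho)$.

If the provers lose $G'$ with probability $\eta$, the failure probabilities of the three tests sum to $3\eta$. The most likely answers then form a deterministic strategy that loses $G$ with probability at most $6\eta/(1-\rho)$. On inputs outside the language this forces $\eta\geq(1-\rho)/12$. Hence $\NEXP\subseteq\MIP^\psi$.
\end{proof}

\end{document}
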